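# A reverse Hölder criterion for measure contraction on sub-Finsler Heisenberg groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all norms for which the three-dimensional sub-Finsler Heisenberg group satisfies a measure contraction property (MCP): the curvature of the dual unit circle must be an $RH_\infty$ weight. This solves a problem left open by Borza, Magnabosco, Rossi and Tashiro. We deduce it from a necessary and sufficient condition for strongly convex norms on every Heisenberg group $\mathbb H^n$, which also determines the curvature exponent up to a constant factor. Finally, we show that the known obstructions to MCP, and the rigidity of the least curvature exponent, both fail for $n\ge2$.

## 1. Introduction

Let $J$ be multiplication by $i$ on $\mathbb R^{2n}=\mathbb C^n$, and let $|\cdot|$ be the Euclidean norm. The Heisenberg group $\mathbb H^n$ is $\mathbb R^{2n}\times\mathbb R$ with the law
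$$(x,z)(x',z')=(x+x',\,z+z'+\tfrac12\langle Jx,x'\rangle),$$
identity $e$ and Lebesgue measure $\mathcal L$. A control $v\in L^\infty([0,T];\mathbb R^{2n})$ defines the horizontal curve
$$x_v(s)=\int_0^s v,\qquad z_v(s)=\frac12\int_0^s\langle Jx_v,v\rangle .$$
A norm $\|\cdot\|$ on $\mathbb R^{2n}$ defines a left-invariant distance: $d(e,q)$ is the least time in which a control with $\|v\|\le1$ reaches $q$. Geodesics are always minimizing. We write $h$ for the dual norm and $\Sigma=\{h=1\}$.

The norm is *strongly convex* if $\|\cdot\|^2-c|\cdot|^2$ is convex for some $c>0$, or equivalently if $h^2$ has Lipschitz gradient. It is $C^{1,1}$ if $\|\cdot\|^2$ has Lipschitz gradient.

By left invariance, Ohta's condition $\mathsf{MCP}(0,N)$ [O] reads as follows. For every Borel set $U$ with $0<\mathcal L(U)<\infty$, there is a random constant-speed geodesic $\gamma:[0,1]\to\mathbb H^n$ from $e$ such that $\gamma(1)$ is uniform in $U$ and the law of $\gamma(t)$ is at most $t^{-N}\mathcal L/\mathcal L(U)$ for $0<t\le1$. The *curvature exponent* $N_{\rm curv}$ is the infimum of such $N$. It is $\infty$ if there is none.

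### Previous results

For Euclidean norms, $N_{\rm curv}=2n+3$ (Juillet [J]; Rizzi [R] for all inner products). Borza and Tashiro [BT] treated the $\ell^p$ norms on $\mathbb H^1$. For general norms on $\mathbb H^1$, Borza, Magnabosco, Rossi and Tashiro proved the following.

- If the norm is not $C^1$, or not strongly convex, then $\mathsf{MCP}(K,N)$ fails for all $K,N$ and all smooth positive measures [BMRT1, Theorem 1.1].
- If it is $C^{1,1}$ and strongly convex, then $N_{\rm curv}<\infty$. More generally, this holds for $C^1$ strongly convex norms such that the curvature of $\Sigma$ is uniformly comparable to a power function near each point [BMRT1, Theorems 1.2, 1.3].
- One has $N_{\rm curv}\ge5$, with equality exactly for inner product norms [BMRT2].

Finding a necessary and sufficient condition is left open in [BMRT1, §5.3]. Since then, Lin [L] has proved MCP for Randers structures on $\mathbb H^1$. Magnabosco and Rossi [MR] have settled the companion question on the curvature-dimension condition, which fails on all non-abelian sub-Finsler Carnot groups. I know of no earlier general criterion for MCP on sub-Finsler $\mathbb H^n$ with $n\ge2$.

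### New results

For $n=1$ and an arc $I\subset\Sigma$, let $|I|$ be its Euclidean length and $\theta(I)$ the angle through which the tangent turns along $I$.

**Theorem A.** *For an arbitrary norm on $\mathbb R^2$, the following are equivalent.*

1. *$(\mathbb H^1,d,\mathfrak m)$ satisfies $\mathsf{MCP}(K,N)$ for some $K\in\mathbb R$, some $N\in(1,\infty)$ and some smooth positive measure $\mathfrak m$.*
2. *$N_{\rm curv}<\infty$.*
3. *There is $A<\infty$ such that*
$$\frac{\theta(I')}{|I'|}\le A\,\frac{\theta(I)}{|I|}\qquad\text{for all arcs } I'\subset I\subset\Sigma. \tag{1}$$

*Moreover, $\mathsf{MCP}(0,N)$ forces the norm to be of class $C^{1,2/(N-3)}$ away from the origin.*

Condition (1) says that $\theta$ has a density $k$, the curvature, with $\operatorname{ess\,sup}_I k\le A|I|^{-1}\int_Ik$. This is the reverse Hölder class $RH_\infty$ [CN]. A local form of its necessity already appears in [BMRT1, Lemma 5.1]; the main new point is sufficiency. Theorem A also disproves a necessary condition proposed in [BMRT1, §5.3] (Example 6).

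For the higher-dimensional statement, let $B$ be a bounded measurable function on $\mathbb R$ whose values are nonnegative numbers or positive semidefinite matrices. Let $[B]\in[1,\infty]$ be the least $R\geq 1$ such that, for a.e. $r$,
$$B(r)\le\frac R{|I|}\int_IB\qquad\text{for all compact intervals } I\ni r\text{ with }0<|I|\le1. \tag{2}$$
Matrices are compared as quadratic forms.

For a strongly convex norm, let $\Phi_s$ be the flow of $J\nabla h$ on $\mathbb R^{2n}\setminus\{0\}$, and put $B_y(r)=\nabla^2h(\Phi_ry)$. Section 2 shows that a.e. $q=(x,z)$ is joined to $e$ by a unique geodesic. Its unit-speed control is $\nabla h(\Phi_{\pm s}y)$ for a unique $y\neq0$, where $\pm$ is the sign of $z$. Put $Y(q)=y/h(y)\in\Sigma$.

**Theorem B.** *Let $n\ge1$ and let the norm be strongly convex. Choose $\Lambda\ge1$ such that $\|\cdot\|^2-\Lambda^{-1}|\cdot|^2$ is convex and $\|\cdot\|^2\le\Lambda|\cdot|^2$. Put $\mathsf R=\operatorname{ess\,sup}_{q\in\mathbb H^n}[B_{Y(q)}]$.*

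*(a) $N_{\rm curv}<\infty$ if and only if $\mathsf R<\infty$. More precisely,*
$$\max\Big\{2n+2,\ \frac{\mathsf R}{2\Lambda}\Big\}\le N_{\rm curv}-1\le C(n,\Lambda)\,\mathsf R .$$

*(b) $\mathsf R\le\operatorname{ess\,sup}_{y\in\Sigma}[B_y]$, with equality if $\Sigma$ has positive Gauss curvature almost everywhere.*

*(c) If the norm is also $C^{1,1}$, then $N_{\rm curv}<\infty$.*

**Theorem C.** *Let $\|\cdot\|$ be any norm on $\mathbb C^n$ that depends only on $(|x_1|,\dots,|x_n|)$.*

*(a) $\mathsf{MCP}(0,4n+1)$ holds. The exponent is sharp for $\|x\|^2=|x|^2+\max_j|x_j|^2$.*

*(b) If the norm is strongly convex and $h(y)^2$ is a convex function of $(|y_1|^2,\dots,|y_n|^2)$, then $N_{\rm curv}=2n+3$. This applies to $\|x\|=(\sum_j|x_j|^p)^{1/p}$ for $1<p\le2$.*

For $n\ge2$, part (a) includes $\sum_j|x_j|$ and $\max_j|x_j|$, which are neither $C^1$ nor strictly convex. Thus [BMRT1, Theorem 1.1] does not extend to higher dimensions. By (b), neither does the rigidity theorem of [BMRT2]. For $n\ge2$, we do not classify the norms that are neither strongly convex nor of the form in Theorem C.

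The proofs reduce MCP to the monotonicity of a Jacobian, as in [J, R, BMRT1]. Instead of expanding this Jacobian, we estimate its logarithmic derivative by an index form. This needs only a bounded measurable Hessian of $h$.

We use three elementary remarks on (2).

- It suffices to test intervals that have $r$ as an endpoint.
- The exceptional null set may depend on $I$: use rational intervals and continuity.
- If (2) holds for $|I|\le\ell$, then for any $\ell'>\ell$ it holds for $|I|\le \ell'$ with constant $R\ell'/\ell$.

## 2. Polar coordinates

In Sections 2–4 the norm is strongly convex and $\Lambda$ is as in Theorem B. For $y\ne0$, the vector $\nabla h(y)$ is the unique maximizer of $\langle y,\cdot\rangle$ on the unit ball. The map $\nabla h$ is $0$-homogeneous and locally Lipschitz. For $y\in\Sigma$ and $\|v\|\le1$,
$$\langle y,v-\nabla h(y)\rangle\le-\tfrac1{2\Lambda}|v-\nabla h(y)|^2, \tag{3}$$
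because $y$ is a subgradient of $\frac12\|\cdot\|^2$ at $\nabla h(y)$. Also $\nabla(h^2/2)$ is $\Lambda$-Lipschitz. Hence, wherever $\nabla h$ is differentiable on $\Sigma$,
$$0\le\nabla^2h(y)\le\Lambda\,\mathrm{Id},\qquad \nabla^2h(y)\,y=0. \tag{4}$$

The flow $\Phi_s$ is locally bi-Lipschitz and preserves $h$. Given $y\ne0$, write $y(r)=\Phi_ry$ and $u(r)=\nabla h(y(r))$. For $s>0$, let $E(y,s)=(x(s),z(s))$ be the point reached by the control $u$. Then
$$Jx(s)=y(s)-y,\qquad z(s)=\tfrac12\big(s\,h(y)-\langle y,x(s)\rangle\big)\ge0. \tag{5}$$
In particular $E$ is locally Lipschitz. Let $\tau(y)=\sup\{s:d(e,E(y,s))=s\}$ be the cut time. By dilation, $\tau(\lambda y)=\lambda\tau(y)$ for $\lambda>0$.

We work in the half-space $\{z>0\}$. The map $(x,z)\mapsto(x,-z)$ is a measure-preserving isometry onto the group defined by $-J$. So the same statements hold in $\{z<0\}$ with $J$ replaced by $-J$, that is, with the flow reversed.

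Let $u,v$ be any two controls with $x_u(T)=x_v(T)$, and put $w=x_v-x_u$. Integration by parts gives, for every $y\in\mathbb R^{2n}$,
$$z_v(T)-z_u(T)=\int_0^T\langle y+Jx_u,\dot w\rangle+\frac12\int_0^T\langle Jw,\dot w\rangle. \tag{6}$$
For any Lipschitz $w$ with $w(0)=0$,
$$\Big|\int_0^T\langle Jw,\dot w\rangle\Big|\le\frac12\Big(\int_0^T|\dot w|\Big)^2\le\frac T2\int_0^T|\dot w|^2. \tag{7}$$

Part (b) of the next lemma is the usual Pontryagin description of geodesics; compare [Lo].

**Lemma 1.**

*(a) Suppose $d(e,(x,z))=T>0$ and $z\ge0$. Then $z_v(T)\le z$ whenever $\|v\|\le1$ and $x_v(T)=x$.*

*(b) Every unit-speed geodesic from $e$ to a point with $z>0$ has the form $E(y,\cdot)$.*

*(c) There is $T_*=T_*(\Lambda)\ge1$ such that $2/\Lambda\le\tau\le T_*$ on $\Sigma$.*

*Proof.* (a) If $\|x\|=T$, strict convexity forces $v\equiv x/T$, so $z_v(T)=0$. Suppose $\|x\|<T$. For $0\le t<1$, the controls $tv+(1-t)x/T$ have length less than $T$. Their final heights vary continuously from $0$ towards $z_v(T)$. If $z_v(T)>z$, one of them reaches $(x,z)$, a contradiction.

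(b) Let $u$ be the control, $T$ the length and $(x,z)$ the endpoint. Since $z>0$, we have $\|x\|<T$. For $\|x'\|\le T$ put
$$g(x')=\sup\Big\{\int_0^T\langle Jx_u,v\rangle:\ \|v\|\le1,\ x_v(T)=x'\Big\}.$$
Apply (a) and (6) to $u+t(v-u)$ and let $t\downarrow0$. This shows that $u$ attains $g(x)$.

The concave function $g$ has a supergradient $-y$ at the interior point $x$. Therefore $u$ maximizes $\int\langle p,v\rangle$ among all $v$ with $\|v\|\le1$, where $p=y+Jx_u$. So $u=\nabla h(p)$ and $\dot p=J\nabla h(p)$ a.e. on $\{p\ne0\}$. The continuous function $h(p)$ is locally constant where it is nonzero, and it is not identically zero. Hence it is a positive constant, and $p(r)=\Phi_ry$.

(c) Let $s<2/\Lambda$, and let $v$ with $\|v\|\le1$ reach $E(y,s)$ at time $s$. By (3), (6) and (7),
$$0\le\Big(-\frac1{2\Lambda}+\frac s4\Big)\int_0^s|v-u|^2,$$
so $v=u$. A control arriving earlier could be extended by zero, so none exists. Thus $\tau(y)\ge2/\Lambda$.

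On $\Sigma$ we have $|y|\le\sqrt\Lambda$. So (5) gives $|x(s)|\le2\sqrt\Lambda$ and $z(s)\le s/2+\Lambda$. A segment followed by a square gives $d(e,(x,z))\le\sqrt\Lambda(|x|+4\sqrt{|z|})$. Hence $s=d(e,E(y,s))$ implies $s\le C(\Lambda)(1+\sqrt s)$. ∎

Call $y$ *good* if $\nabla h$ is differentiable at $y(r)$ for a.e. $r\in\mathbb R$. By the theorems of Rademacher and Fubini, a.e. $y$ is good. For good $y$, write $B=B_y$, and let $M$ solve
$$\dot M=JBM,\qquad M(0)=\mathrm{Id}.$$
Then every $\Phi_s$ is differentiable at $y$, with derivative $M(s)$. Indeed, $\Delta(r)=\Phi_r(y+\xi)-y(r)$ satisfies $\dot\Delta=JB\Delta+\varepsilon_\xi$. The error $\varepsilon_\xi(r)$ is $O(|\xi|)$ locally uniformly in $r$, and $o(|\xi|)$ for a.e. $r$. Dominated convergence and Gronwall's lemma give the claim.

Put
$$D_y(s)=\det(M(s)-\mathrm{Id}).$$
This function is locally Lipschitz in $s$, and $D_{\lambda y}(\lambda s)=D_y(s)$ for $\lambda>0$.

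Suppose $y$ is good and $E$ is differentiable at $(y,s)$. Then the components of $E$ satisfy the Gauss lemma
$$dz+\langle y+\tfrac12Jx,\,dx\rangle=h(y)\,ds. \tag{8}$$
In the $s$-direction this follows from (5). In a direction $\xi$ of the $y$-variable, the variation $X$ of $x$ satisfies $\dot X=BM\xi$. So $\langle y(r),\dot X(r)\rangle=0$ by (4), and the variation of $z$ is
$$\int_0^s\langle Jx,\dot X\rangle-\tfrac12\langle Jx(s),X(s)\rangle=-\langle y+\tfrac12Jx(s),X(s)\rangle .$$
This proves (8). Since $\partial_yx=J^{-1}(M-\mathrm{Id})$, it follows that
$$|\det DE(y,s)|=h(y)\,|D_y(s)|.$$

Let $\mathcal M=\{(y,s):y\ne0,\ 0<s\le\tau(y)\}$, and let $\mu=h(y)|D_y(s)|\,dy\,ds$ on $\mathcal M$.

**Lemma 2.** *Almost every point of $\{z>0\}$ has exactly one preimage under $E$ in $\mathcal M$. In particular, it is joined to $e$ by a unique geodesic. Moreover $E_\#\mu=\mathcal L|_{\{z>0\}}$.*

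*Proof.* Preimages exist by Lemma 1(b). Discard from $\mathcal M$ a Borel null set containing the points where $y$ is not good or $E$ is not differentiable. Discard also the points where $\det DE=0$. By the area formula, the discarded set has null image. The rest is a countable union of Borel sets $P_i$ on which $E$ is bi-Lipschitz [F, 3.2.2].

Let $(y^i,s^i)$ be a Lipschitz extension of $(E|_{P_i})^{-1}$. By (8), a.e. on $E(P_i)$,
$$ds^i=\frac{dz+\langle y^i+\frac12Jx,dx\rangle}{h(y^i)}.$$
On $E(P_i)\cap E(P_j)$ we have $s^i=s^j=d(e,\cdot)$, so $ds^i=ds^j$ a.e. on this set. Comparing coefficients gives first $h(y^i)=h(y^j)$ and then $y^i=y^j$. This proves uniqueness. The last assertion is the area formula. ∎

**Proposition 3.** *$\mathsf{MCP}(0,N)$ holds if and only if, for both $J$ and $-J$ and for a.e. $y\in\Sigma$,*
$$s\mapsto s^{1-N}|D_y(s)|\quad\text{is nonincreasing on }(0,\tau(y)]. \tag{9}$$

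*Proof.* Let $c_t(q)$ be the point at time $t$ on the a.e. unique geodesic $[0,1]\to\mathbb H^n$ from $e$ to $q$. Then $\mathsf{MCP}(0,N)$ says that $(c_t)_\#\mathcal L\le t^{-N}\mathcal L$ for $0<t\le1$.

Put $\sigma_t(y,s)=(y,ts)$, so that $c_t\circ E=E\circ\sigma_t$ holds $\mu$-a.e. The measure $(\sigma_t)_\#\mu$ has density $t^{-1}h(y)|D_y(s/t)|$ on $\{s\le t\tau(y)\}$. Using rational $t$, Fubini's theorem, continuity in $s$ and scaling, we see that (9) for a.e. $y\in\Sigma$ is equivalent to
$$(\sigma_t)_\#\mu\le t^{-N}\mu\qquad(0<t\le1). \tag{10}$$
Pushing (10) forward by $E$, and adding the inequalities for the two half-spaces, gives MCP.

Conversely, MCP gives $E_\#(\sigma_t)_\#\mu\le t^{-N}\mathcal L$. So both measures in (10) are concentrated on the preimage in $\mathcal M$ of the full-measure set of Lemma 2. There $E$ is injective, and (10) follows. ∎

## 3. The index form

Fix a good $y\in\Sigma$, and write $D=D_y$ and $\Gamma(s)=\int_0^sB$. Call an interval $I$ *definite* if $\int_IB$ is positive definite. When $D(s)\ne0$, let $W(s)$ be the symmetric part of $(M(s)-\mathrm{Id})^{-1}J$. Since $\operatorname{tr}(JB)=0$, for a.e. such $s$ we have
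$$\frac{\dot D}D=\operatorname{tr}\big(JBM(M-\mathrm{Id})^{-1}\big)=\operatorname{tr}(BW). \tag{11}$$

The next lemma is the key estimate. Its constants do not depend on how degenerate $B$ is.

**Lemma 4.**

*(a) Let $0<s\le1/\Lambda$. Then $D(s)\ne0$ if and only if $[0,s]$ is definite. In that case*
$$W(s)\ge(1-\Lambda s/2)\,\Gamma(s)^{-1}.$$

*(b) Suppose all intervals of positive length are definite. Then, for $0<s<\tau(y)$, we have $D(s)\ne0$ and*
$$W(s)\le(1+\Lambda s/2)\,\Gamma(s)^{-1}.$$

*Proof.* For a bounded measurable $\eta$ with values in $\mathbb R^{2n}$, put
$$X_\eta(r)=\int_0^rB\eta,\qquad \mathcal E_s(\eta)=\int_0^s\langle\eta,B\eta\rangle,\qquad Q_s(\eta)=\int_0^s\langle\eta-JX_\eta,B\eta\rangle .$$
Since $|B\eta|^2\le\Lambda\langle\eta,B\eta\rangle$, inequality (7) gives
$$|Q_s(\eta)-\mathcal E_s(\eta)|\le\tfrac{\Lambda s}2\,\mathcal E_s(\eta). \tag{12}$$
If $X_{\eta'}(s)=0$, integration by parts gives
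$$Q_s(\eta+\eta')=Q_s(\eta)+2\int_0^s\langle\eta-JX_\eta,B\eta'\rangle+Q_s(\eta'). \tag{13}$$

For a Jacobi field $\eta=M\xi$ we have $\eta-JX_\eta\equiv\xi$, and hence $Q_s(\eta)=\langle\xi,X_\eta(s)\rangle$. If $D(s)\ne0$ and $\zeta\in\mathbb R^{2n}$, let $\eta_\zeta$ be the Jacobi field with $\xi=(M(s)-\mathrm{Id})^{-1}J\zeta$. Then
$$X_{\eta_\zeta}(s)=\zeta,\qquad Q_s(\eta_\zeta)=\langle W(s)\zeta,\zeta\rangle. \tag{14}$$

(a) If $\Gamma(s)\xi=0$, then $B\xi=0$ a.e. on $[0,s]$, so $M(s)\xi=\xi$. Conversely, if $M(s)\xi=\xi$, then $Q_s(M\xi)=0$. By (12), $BM\xi=0$ a.e. on $[0,s]$. Hence $M\xi\equiv\xi$ there and $\Gamma(s)\xi=0$. This proves the equivalence.

Expanding $\mathcal E_s(\eta_\zeta-\Gamma(s)^{-1}\zeta)\ge0$ gives $\mathcal E_s(\eta_\zeta)\ge\langle\Gamma(s)^{-1}\zeta,\zeta\rangle$. The lower bound now follows from (12) and (14).

(b) *Step 1: if $0<T\le\tau(y)$ and $X_\eta(T)=0$, then $Q_T(\eta)\ge0$.*

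For $c\in\mathbb R^{2n}$ and $\varepsilon>0$, define
$$f_\varepsilon(c)=\varepsilon^{-2}\int_0^T\Big[h\big(y(r)+\varepsilon(\eta+c)\big)-h(y(r))-\varepsilon\langle u,\eta+c\rangle\Big]dr .$$
These functions are convex. By dominated convergence they converge pointwise, hence locally uniformly, to
$$\tfrac12\mathcal E_T(\eta+c)=\tfrac12\mathcal E_T(\eta)+\tfrac12\langle\Gamma(T)c,c\rangle .$$
Since $\Gamma(T)>0$, for small $\varepsilon$ they have minimizers $c_\varepsilon$, and $c_\varepsilon\to0$.

Put $\eta_\varepsilon=\eta+c_\varepsilon$ and $v_\varepsilon(r)=\nabla h(y(r)+\varepsilon\eta_\varepsilon(r))$. Then $\|v_\varepsilon\|=1$, and the equation $\nabla f_\varepsilon(c_\varepsilon)=0$ says that $x_{v_\varepsilon}(T)=x_u(T)$. Also $(v_\varepsilon-u)/\varepsilon\to B\eta$ boundedly and a.e. Euler's identity for $h$ gives
$$\varepsilon^{-2}\int_0^T\langle y(r),v_\varepsilon-u\rangle\,dr=f_\varepsilon(c_\varepsilon)-\int_0^T\Big\langle\eta_\varepsilon,\frac{v_\varepsilon-u}\varepsilon\Big\rangle\ \longrightarrow\ -\tfrac12\mathcal E_T(\eta).$$
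By (6), therefore,
$$\varepsilon^{-2}\big(z_{v_\varepsilon}(T)-z_u(T)\big)\to-\tfrac12Q_T(\eta).$$
The left side is nonpositive by Lemma 1(a). This proves Step 1.

*Step 2: there are no conjugate points.* Let $0<s<T=\tau(y)$ and suppose $M(s)\xi=\xi$. Put $\eta=\mathbf 1_{[0,s]}M\xi$. Then $X_\eta(T)=0$, $\eta-JX_\eta=\mathbf 1_{[0,s]}\xi$ and $Q_T(\eta)=0$.

Let $\eta'$ equal $\Gamma(s)^{-1}\xi$ on $[0,s]$ and $-(\int_s^TB)^{-1}\xi$ on $(s,T]$. Then $X_{\eta'}(T)=0$. By Step 1 and (13),
$$0\le Q_T(\eta+t\eta')=2t|\xi|^2+t^2Q_T(\eta')\qquad\text{for all }t\in\mathbb R.$$
Hence $\xi=0$, and so $D(s)\neq0$.

*Step 3: the upper bound.* Let $\eta_0$ be the constant $\Gamma(s)^{-1}\zeta$. Then $X_{\eta_0-\eta_\zeta}(s)=0$. Since $\eta_\zeta-JX_{\eta_\zeta}$ is constant, (13) and Step 1 give
$$Q_s(\eta_0)=Q_s(\eta_\zeta)+Q_s(\eta_0-\eta_\zeta)\ge\langle W(s)\zeta,\zeta\rangle .$$
Finally, $\mathcal E_s(\eta_0)=\langle\Gamma(s)^{-1}\zeta,\zeta\rangle$, and (12) completes the proof. ∎

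## 4. Proof of Theorem B(a) and (b)

Let $V$ be the set of good $y\in\Sigma$ such that, for at least one of $J$ and $-J$, the function $D_y$ does not vanish identically on $(0,\tau(y)]$. By Lemma 2, a measurable set $Z\subset\Sigma$ satisfies $\mathcal L(Y^{-1}(Z))=0$ exactly when $Z\cap V$ is null. Thus $V$ has positive measure and
$$\mathsf R=\operatorname*{ess\,sup}_{y\in V}\,[B_y].$$
This gives the inequality in (b).

Suppose the Gauss curvature is positive a.e. Then, for a.e. $y$, we have $\ker B_y(r)=\mathbb Ry(r)$ for a.e. $r$. This line is not constant on any interval, so all intervals are definite. By Lemma 4(a), $y\in V$. This proves (b).

**The upper bound in (a).** For good $y\notin V$, condition (9) is trivial. Let $y\in V$ satisfy $[B_y]\le\mathsf R<\infty$.

We claim that all intervals are definite. Otherwise $B\xi=0$ a.e. on some interval $[a,a']$, with $\xi\ne0$. Put $F(r)=\int_a^r\langle B\xi,\xi\rangle$. By (2), $(r-a)F'(r)\le\mathsf RF(r)$ a.e. on $(a,a+1)$. So $(r-a)^{-\mathsf R}F(r)$ is nonincreasing there. It is nonnegative and vanishes near $a$, so $B\xi=0$ a.e. on $[a,a+1]$. Iterating in both directions gives $B\xi=0$ a.e. on $\mathbb R$. Then $M\xi\equiv\xi$, which contradicts $y\in V$.

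So Lemma 4(b) applies. By (2), $B(s)\le\mathsf R\,\Gamma(s)/\min(s,1)$ for a.e. $s>0$. Together with (11) and Lemma 1(c), this gives, for a.e. $s<\tau(y)$,
$$s\,\frac{\dot D}{D}\le s\Big(1+\frac{\Lambda s}2\Big)\operatorname{tr}(B\Gamma^{-1})\le2nT_*\Big(1+\frac{\Lambda T_*}2\Big)\mathsf R .$$
The same holds for $-J$, because (2) is invariant under time reversal. Proposition 3 gives the upper bound.

**The lower bounds in (a).** Assume $\mathsf{MCP}(0,N)$ and put $\delta=1/\Lambda$. The flow preserves null sets. So, for a.e. $y\in V$, condition (9) holds for both signs at all the points $y(a)$ with $a\in\mathbb Q$. Fix such a $y$.

Suppose $a\in\mathbb Q$ and $[a,a+\delta]$ is definite. By Lemma 4(a), $D_{y(a)}(\delta)\ne0$. By (9), $D_{y(a)}(s)\ne0$ for all $0<s\le\delta$. So all the intervals $[a,a+s]$ are definite. Put $\Gamma_a(s)=\int_a^{a+s}B$. Then (9), (11) and Lemma 4(a) give
$$\Big(1-\frac{\Lambda s}2\Big)\operatorname{tr}\big(B(a+s)\,\Gamma_a(s)^{-1}\big)\le\frac{N-1}s\qquad\text{for a.e. }s\in(0,\delta). \tag{15}$$
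The symmetric statements hold if $[a-\delta,a]$ is definite.

Let $S$ be the set of rationals all of whose interval neighbourhoods are definite. Since $y\in V$, condition (9) and Lemma 4(a) give $0\in S$. Let $a\in S$, and let $a'$ be rational with $0<|a'-a|<\delta$. The interval of length $\delta$ with endpoint $a'$ that contains $a$ is definite. By the previous paragraph, $a'\in S$. Hence $S=\mathbb Q$, and (15) and its mirror image hold for every rational $a$.

For matrices $B\ge0$ and $\Gamma>0$ one has $B\le\operatorname{tr}(B\Gamma^{-1})\,\Gamma$. So, for a.e. $r$,
$$|I|\,B(r)\le2(N-1)\int_IB$$
whenever $|I|<\delta$, one endpoint of $I$ is $r$, and the other is rational. By continuity and the remarks on (2), $[B_y]\le2\Lambda(N-1)$. Thus $\mathsf R\le2\Lambda(N-1)$.

Inequality (15) also gives $(\log\det\Gamma_a)'(s)\le(N-1)(1/s+\Lambda)$. Integrating,
$$\det\Gamma_a(s)\ge e^{1-N}(s/\delta)^{N-1}\det\Gamma_a(\delta)\qquad(0<s\le\delta). \tag{16}$$
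On the other hand, $\Gamma_0(s)=O(s)$, and by (4)
$$\langle\Gamma_0(s)y,y\rangle=\int_0^s\big\langle B(r)(y-y(r)),\,y-y(r)\big\rangle\,dr=O(s^3).$$
Hadamard's inequality, in an orthonormal basis containing $y/|y|$, gives $\det\Gamma_0(s)=O(s^{2n+2})$. Comparing with (16) yields $N-1\ge2n+2$. ∎

## 5. The scalar criterion

When the principal curvatures of $\Sigma$ are comparable to one another, the matrix condition reduces to a scalar one.

**Lemma 5.** *Let the norm be strongly convex and let $y\in\Sigma$ be good. Suppose that $\kappa\ge0$ and, for a.e. $r$ and all $\xi$,*
$$C_0^{-1}\kappa(r)\operatorname{dist}(\xi,\mathbb Ry(r))^2\le\langle B_y(r)\xi,\xi\rangle\le C_0\,\kappa(r)\operatorname{dist}(\xi,\mathbb Ry(r))^2 .$$
*Then $C^{-1}[\kappa]\le[B_y]\le C[\kappa]^3$, where $C$ depends only on $C_0$ and the norm.*

*Proof.* Taking traces gives the first inequality.

For the second, let $\angle$ denote the angle between lines, a metric on projective space. On the compact set $\Sigma$, the field $J\nabla h$ is continuous, nonzero and nowhere radial. So there are $\ell,c_1,c_2>0$, independent of $y$, such that
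$$c_1|t-t'|\le\angle(y(t),y(t'))\le c_2|t-t'|\qquad\text{for }|t-t'|\le\ell\le1 .$$
Fix a unit vector $\xi$ and put $\phi(t)=\angle(\xi,y(t))$. Then $\langle B_y\xi,\xi\rangle$ is comparable to $\kappa\phi^2$. The function $\phi$ is $c_2$-Lipschitz, and $\phi(t)+\phi(t')\ge c_1|t-t'|$ for $|t-t'|\le\ell$.

Let $A=[\kappa]<\infty$ and $|I|\le\ell$. We may assume $\int_I\kappa>0$. The probability measure $\nu=\kappa\,dt/\int_I\kappa$ on $I$ has density at most $A/|I|$. So every interval of radius $|I|/(4A)$ has $\nu$-measure at most $1/2$. Consequently
$$2\int\phi\,d\nu\ge c_1\iint|t-t'|\,d\nu\,d\nu\ge\frac{c_1|I|}{8A}.$$
It follows that
$$\max_I\phi\le\int\phi\,d\nu+c_2|I|\le CA\int\phi\,d\nu .$$
By Cauchy–Schwarz, for a.e. $r\in I$, with an exceptional set independent of $\xi$,
$$\kappa(r)\phi(r)^2\le\Big(\frac A{|I|}\int_I\kappa\Big)\,C^2A^2\int\phi^2d\nu=\frac{C^2A^3}{|I|}\int_I\kappa\phi^2 .$$
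This is (2) for $|I|\le\ell$, which suffices. ∎

**Proof of Theorem B(c).** If the norm is $C^{1,1}$, then $h^2$ is strongly convex. Hence, at points $y\in\Sigma$ where the Hessian exists, $\nabla^2h+\nabla h\otimes\nabla h\ge c\,\mathrm{Id}$ for a fixed $c>0$. Apply this to $\xi-\langle\nabla h(y),\xi\rangle y$ and use (4). We get
$$c\operatorname{dist}(\xi,\mathbb Ry)^2\le\langle\nabla^2h(y)\xi,\xi\rangle\le\Lambda\operatorname{dist}(\xi,\mathbb Ry)^2 .$$
Lemma 5 with $\kappa\equiv1$ bounds $[B_y]$ uniformly, and part (a) applies. ∎

**Proof of Theorem A.** By [BMRT1, Proposition 3.17], $\mathsf{MCP}(K,N)$ for a smooth positive measure implies $\mathsf{MCP}(0,N)$ for $\mathcal L$. So statements 1 and 2 are equivalent.

Statement 2 implies that the norm is strongly convex, by [BMRT1, Theorem 1.1]. So does statement 3. Indeed, (1) bounds the density of $\theta$. The outer unit normal $\mathbf n$ of $\Sigma$ is then Lipschitz, and so is $\nabla h=\mathbf n/\langle\mathbf n,y\rangle$ on $\Sigma$. We may therefore assume strong convexity.

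Now $\Sigma$ is a single periodic orbit $y(\cdot)$, so $\mathsf R=[B_y]$ for any $y\in\Sigma$. By (4),
$$B_y(r)=\kappa(r)\,Jy(r)\otimes Jy(r)$$
for a bounded function $\kappa\ge0$. By Theorem B(a) and Lemma 5, $N_{\rm curv}<\infty$ if and only if $[\kappa]<\infty$.

We have $\dot y=Ju$, $\ddot y=-\kappa y$ and $\langle y,u\rangle=1$ along the orbit. So the arclength element of $\Sigma$ is $|u|\,dr$, and its curvature is $k=\kappa/|u|^3$. The function $|u|$ is bounded above and away from zero. Hence $[\kappa]<\infty$ is equivalent to (1).

Finally, assume $\mathsf{MCP}(0,N)$. By continuity, (16) holds for all real $a$. The function $a\mapsto\det\Gamma_a(\delta)$ is positive, continuous and periodic. So, for $|I|\le\delta$,
$$c|I|^{N-1}\le\det\int_IB=\frac12\iint_{I\times I}\kappa(t)\kappa(t')\det(y(t),y(t'))^2\,dt\,dt'\le C|I|^2\Big(\int_I\kappa\Big)^2 .$$
Thus $\theta(I)\ge c'|I|^{(N-3)/2}$ on short arcs, and the inverse Gauss map of $\Sigma$ is Hölder with exponent $2/(N-3)$. The norm is the support function of $\Sigma$, so this map is its gradient on the Euclidean unit circle. ∎

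### Examples

Any bounded $2$-periodic function $k\ge0$, normalized by $\int_0^2k=\pi$, is the curvature in arclength of a centrally symmetric closed convex curve. It therefore defines a norm. Our $\kappa$ is the function $C_\circ'$ of [BMRT1].

**Example 6 (no order of vanishing is needed).** In [BMRT1, §5.3] it is proposed that MCP should force the upper and lower orders of vanishing of $C_\circ'$ to coincide; in their notation, $\overline\alpha=\overline\beta$. This is false.

Put $w(t)=\exp(-\int_t^1b(r)\,dr/r)$ for $0<t\le1$. Let $b$ alternate between the values $1$ and $2$ on intervals whose logarithmic lengths grow fast enough that
$$\liminf_{t\to0}\frac{\log w(t)}{\log t}=1,\qquad\limsup_{t\to0}\frac{\log w(t)}{\log t}=2 .$$
Let $k$ be proportional to $w(\operatorname{dist}(\cdot,2\mathbb Z))$. The function $w$ is increasing and $w(2t)\le4w(t)$. If $|I|\le1$, then $\operatorname{dist}(\cdot,2\mathbb Z)$ is at least half its maximum over $I$ on a quarter of $I$. So $[k]\le16$, and MCP holds. However, $\overline\beta=3$ and $\overline\alpha=4$ at the zeros of $k$.

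**Example 7 (the curvature may vanish on any null set).** Let $Z\subset\mathbb R/2\mathbb Z$ be null. Choose open sets $U_j\supset Z$ with summable measures, and put $f=1+\sum_j\mathbf 1_{U_j}$. Let $\omega$ be the square root of the Hardy–Littlewood maximal function of $f$. The theorem of Coifman and Rochberg [CR] gives $|I|^{-1}\int_I\omega\le C\operatorname{ess\,inf}_I\omega$ for all intervals $I$.

By Jensen's inequality, $k=c/\omega$ is in $RH_\infty$, so MCP holds. Yet $k$ tends to zero at every point of $Z$, which may be dense and of Hausdorff dimension one. The sufficient condition of [BMRT1] allows only finitely many zeros.

**Example 8 (failure in every dimension).** Take a planar norm $\|\cdot\|_0$ whose $k$ is bounded and a.e. positive but not in $RH_\infty$. For instance, let $k(t)$ be proportional to $e^{-1/|t|}$ near $0$. Put
$$\|x\|^2=\|x_1\|_0^2+|x_2|^2+\dots+|x_n|^2,\qquad n\geq 2.$$
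This norm is $C^1$ and strongly convex, and $\Sigma$ has positive Gauss curvature a.e.

Consider an orbit whose first component has planar dual norm $\lambda\in(0,1)$. The first $2\times2$ block of $B$ is $\bar B+(1-\lambda^2)\,\bar u\otimes\bar u$, where $\bar B$ and $\bar u$ belong to the planar orbit. If $\mathsf R$ were finite, Theorem B(b) and the limit $\lambda\to1$ would give $[\bar B]<\infty$. This contradicts the choice of $k$. So $N_{\rm curv}=\infty$.

## 6. Proof of Theorem C

First suppose that the norm is strongly convex. Complex conjugation preserves the norm and exchanges $J$ with $-J$, so it suffices to check (9) for $J$.

**The Jacobian.** Write $y_j=\rho_je^{i\vartheta_j}$ and $h(y)=G(\rho)$. The function $G$ is convex and even in each variable. Denote its partial derivatives by $G_j$ and $G_{jk}$. Fix a good $y\in\Sigma$ with all $\rho_j>0$, and put
$$\alpha_j=G_j/\rho_j\ge0,\qquad\psi_j=s\alpha_j/2 .$$
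The flow is $(\Phi_sy)_j=e^{2i\psi_j}y_j$, so
$$(\Phi_sy-y)_j=2\rho_j\sin\psi_j\;e^{i(\vartheta_j+\psi_j+\pi/2)} .$$
Put $a(\psi)=\sin\psi-\psi\cos\psi$. The Jacobian of this map, computed in polar coordinates, is
$$D_y(s)=\prod_j(2\sin\psi_j)\cdot\det\big(2a(\psi_j)\delta_{jk}+s\cos\psi_j\,G_{jk}\big). \tag{17}$$

If some $\alpha_j=0$, then $D_y\equiv0$ and (9) is trivial. Otherwise define
$$P=\Big(\frac{G_{jk}}{\sqrt{\alpha_j\alpha_k}}\Big)\ge0,\qquad m(\psi)=\frac{\psi\cos\psi}{a(\psi)},\qquad L(s)=\mathrm{Id}+P^{1/2}\operatorname{diag}(m(\psi_j))\,P^{1/2}.$$
As long as all $\psi_j<\pi$, formula (17) becomes
$$D_y(s)=\prod_j\big(4\sin\psi_j\;a(\psi_j)\big)\cdot\det L(s). \tag{18}$$

For small $s>0$ we have $L(s)\ge\mathrm{Id}$ and $D_y(s)>0$. Also $D_y$ depends only on $\rho$, which is constant along the orbit. So all intervals are definite by Lemma 4(a), and $D_y\ne0$ on $(0,\tau(y))$ by Lemma 4(b). But (17) vanishes when some $\psi_j=\pi$. Hence all $\psi_j<\pi$ on $(0,\tau(y))$, and by continuity $L(s)$ is positive definite there.

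We use two identities on $(0,\pi)$:
$$\frac{a(\psi)}{\psi^3}=\int_0^1t^2\,\frac{\sin t\psi}{t\psi}\,dt,\qquad\frac1{\psi^2(1+m(\psi))}=\frac{1-\psi\cot\psi}{\psi^2}=\sum_{l\ge1}\frac2{l^2\pi^2-\psi^2}.$$
The first shows that $\psi^{-4}\sin\psi\;a(\psi)$ is positive and decreasing. The second shows that $\psi^2(1+m(\psi))$ is positive and decreasing. In particular $m$ is decreasing.

**Part (a).** The positive definite matrix $L(s)$ is nonincreasing in $s$, and hence so is its determinant. By (18), $s^{-4n}D_y(s)$ is nonincreasing. Proposition 3 gives $\mathsf{MCP}(0,4n+1)$.

For a general norm as in the theorem, apply this to the strongly convex norms $(\|x\|^2+\varepsilon|x|^2)^{1/2}$. Their distances satisfy $d\le d_\varepsilon\le(1+C\varepsilon)d$. For a fixed set $U$, the laws of the random geodesics in the definition of MCP are tight, by the Arzelà–Ascoli theorem. Any weak limit as $\varepsilon\to0$ is concentrated on $d$-geodesics. It has the same law at time $1$ and satisfies the same bound at each time $t$. So $\mathsf{MCP}(0,4n+1)$ holds for $d$.

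For sharpness, take the strongly convex norm $\|x\|^2=|x|^2+\max_j|x_j|^2$. Restrict $\frac12\|\cdot\|^2$ to $\mathbb R^n$. Its subdifferential at $\mathbf 1=(1,\dots,1)$ is the standard simplex translated by $\mathbf 1$. The cone over this set has nonempty interior, and on it $G(\rho)=\langle\rho,\mathbf 1\rangle/\|\mathbf 1\|$.

So $P=0$ and all $\alpha_j>0$ on a nonempty open subset of $\Sigma$. There, (18) gives $D_y(s)\sim c\,s^{4n}$ as $s\to0$, with $c>0$. Condition (9) forces $N\ge4n+1$.

**Part (b).** Write $G^2=H(\rho_1^2,\dots,\rho_n^2)$ with $H$ convex. Differentiating at a point where $G=1$ gives $H_j=\alpha_j$ and
$$G_{jk}+G_jG_k=\alpha_j\delta_{jk}+2\rho_j\rho_kH_{jk}.$$
Put $\beta_j=G_j/\sqrt{\alpha_j}=\sqrt{\alpha_j}\,\rho_j$. Then $P+\beta\otimes\beta\ge\mathrm{Id}$, and $P\beta=0$ by homogeneity of $G$. Hence $L(s)\beta=\beta$, and $P\ge\mathrm{Id}$ on $\beta^\perp$.

On the $(n-1)$-dimensional space $\beta^\perp$,
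$$s^2L(s)=s^2(\mathrm{Id}-P)+P^{1/2}\operatorname{diag}\big(s^2(1+m(\psi_j))\big)P^{1/2}.$$
Both terms are nonincreasing in $s$. So $s^{2n-2}\det L(s)$ is nonincreasing, and by (18) so is $s^{-(2n+2)}D_y(s)$. Proposition 3 gives $N_{\rm curv}\le2n+3$. Theorem B(a) gives the reverse inequality.

For $\|x\|=(\sum_j|x_j|^p)^{1/p}$ with $1<p\le2$, we have $h^2=(\sum_j|y_j|^{p'})^{2/p'}$, where $p'\ge2$ is the conjugate exponent. This is a convex function of $(|y_j|^2)_j$. It is $2$-homogeneous and $C^2$ away from the origin, so the norm is strongly convex. ∎
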